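\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nw}{Nw}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ratrk}{rat.rk}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
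\newtheorem*{IzumisThm}{Izumi's Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{corF}{Corollary F}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{A Harnack inequality for quasimonomial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom, Favre and Jonsson refined Izumi's Theorem by showing that, on a dual complex over a closed point of a normal variety, the function $v\mapsto v(f)$ has Lipschitz constant $O(\ord(f))$. We prove a stronger inequality, of Harnack type. It holds over every Noetherian local domain and on a whole cone of quasimonomial valuations, uniformly up to the faces that are not centered at the maximal ideal. We then obtain matching upper and lower bounds: after a finite subdivision of the cone, the variation of $v(f)$ is governed by a single system of parameters, up to a factor given by its multiplicity. We also give an explicit form of the constant, which is attained, and show that it cannot be bounded in terms of log discrepancies.
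\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(R,\fm,k)$ be a Noetherian local domain of dimension $n\ge1$ with fraction field $K$, and let $\ord(f)$ be the largest $j$ such that $f\in\fm^j$. A valuation of $K$ is \emph{centered at $\fm$} when it is nonnegative on $R$ and positive on $\fm$. It is \emph{divisorial} if, in addition, its value group is infinite cyclic and its residue field has transcendence degree $n-1$ over $k$. The ring $R$ is \emph{analytically irreducible} if its completion is a domain.

\begin{IzumisThm}
If $R$ is analytically irreducible and $v$ is divisorial, then there is a constant $C$ such that $v(f)\le C\ord(f)$ for all $f\in R$.
\end{IzumisThm}

In this generality the result is due to Rees~\cite{Ree89}, after Izumi~\cite{Izu85}; see also~\cite[Theorem~1.3 and Remark~1.6]{RS14}. Rond and Spivakovsky~\cite{RS14} extended it to Abhyankar valuations with archimedean semigroup. On smooth or klt varieties of characteristic zero, $C$ is controlled by the log discrepancy of $v$, see~\cite{ELS03,Li18}.

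Boucksom, Favre and Jonsson~\cite{BFJ14} studied how $v(f)$ varies with $v$. They take a closed point of a normal variety over an algebraically closed field, and a resolution on which the preimage of the point is a simple normal crossing (SNC) divisor. Their theorem says that on the dual complex of this divisor, $v\mapsto v(f)$ is Lipschitz with constant at most $A\ord(f)$. They proved an analogue over discretely valued fields in~\cite{BFJ16}, and a relative estimate of this kind appears in~\cite[\S5]{HMQWZ}. The gradients of the functions $v\mapsto v(f)$ span Newton--Okounkov bodies, whose variation is considered in~\cite{AI22} and~\cite[Appendix~A]{Pen25}.

\bigskip
In this paper we remove the hypotheses of the theorem in~\cite{BFJ14}, extend it to noncompact families of valuations, and determine the size of the optimal constant.

By a \emph{chart} we mean a regular local ring $(S,\fn,\kappa)$ that contains $R$, dominates it and is essentially of finite type over it, together with a regular system of parameters $z_1,\dots,z_r$. The extension need not be birational, and no global resolution is assumed. Each $t\in\sigma:=\R^r_{\ge0}$ defines a monomial valuation $v_t$ with $v_t(z_j)=t_j$, see~\S\ref{S11}. Its restriction to $K$ is centered at $\fm$ exactly when $t$ belongs to
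\[
 \sigma^+:=\{t\in\sigma\mid v_t(\fm)>0\}.
\]
Write $\|t\|=\max_j|t_j|$.

\begin{thmA}
For every chart over a Noetherian local domain $R$ there is a constant $A$ such that
\[
 v_s(f)\le\left(1+A\,\frac{\|s-t\|}{v_t(\fm)}\right)v_t(f)
\]
for all nonzero $f\in R$, all $s\in\sigma$ and all $t\in\sigma^+$.
\end{thmA}

Thus the gradient of $\log v_t(f)$ is $O(1/v_t(\fm))$, as in the classical Harnack inequality. The setting of~\cite{BFJ14} has $\sigma^+=\sigma\setminus\{0\}$, so that the slice $\{v_t(\fm)=1\}$ is compact. In general it is not, and the uniformity of $A$ appears to be new even for smooth complex varieties.

The statement has a counterpart for the Newton polyhedron $\Nw(f)\subset\R^r_{\ge0}$. Say that a vertex $\alpha$ of $\Nw(f)$ is \emph{active at $t$} if $\langle t,\alpha\rangle=v_t(f)$, and set $|\alpha|=\sum_j\alpha_j$.

\begin{thmAp}
In the same setting, every vertex $\alpha$ of $\Nw(f)$ that is active at $t\in\sigma^+$ satisfies $|\alpha|\le A\,v_t(f)/v_t(\fm)$.
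\end{thmAp}

Both results are special cases of a statement about divisors. Let $X$ be a Noetherian scheme and $\cI\subset\cO_X$ an ideal whose reduced zero locus $Z$ is projective over a field. Fix an ample line bundle $M$ on $Z$. Let $\xi\in Z$ be a point such that $\cO_{X,\xi}$ is regular and $\cI_\xi\ne0$, and let $z_1,\dots,z_r$ be regular parameters at $\xi$. For $J\subset\{1,\dots,r\}$, let $V_J\subset X$ be the closure of the point defined by the prime ideal $(z_j)_{j\in J}$. Given an effective Cartier divisor $G$ on a neighborhood of $Z$, define $v_t(G)$ and $\Nw(G)$ using a local equation at $\xi$, and let $\theta_G$ be the largest of $0$ and the degrees
\[
 (G\cdot M^{\dim V_J-1}\cdot V_J),\qquad V_J\subset Z,\quad\dim V_J\ge1.
\]

\begin{thmB}
There is a constant $A$, independent of $G$, such that if $v_t(\cI)>0$, then every vertex $\alpha$ of $\Nw(G)$ that is active at $t$ satisfies
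\[
 |\alpha|\le A\left(\frac{v_t(G)}{v_t(\cI)}+\theta_G\right).
\]
\end{thmB}

This contains~\cite[Theorem~B]{BFJ14}, where $X$ is a smooth variety and $Z$ an SNC divisor; see~\S\ref{S32}.

\medskip
Next we turn to optimality. The following result shows that finitely many functions account for the variation of all the others. It assumes $R$ universally catenary, which holds when $R$ is excellent or analytically irreducible. Other rings are covered by passing to the completion, see Remark~\ref{R41}.

\begin{thmC}
Assume that $R$ is universally catenary. Then $\sigma$ can be subdivided into finitely many rational polyhedral cones $\tau$ of dimension $r$, each equipped with a system of parameters $g_1,\dots,g_n$ of $R$, so that the following holds. The functions $t\mapsto v_t(g_i)$ are linear on $\tau$. If $s,t\in\tau$ and $0\le a\le b$ satisfy
\[
 a\,v_t(g_i)\le v_s(g_i)\le b\,v_t(g_i)\qquad\text{for }1\le i\le n,
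\]
and $\mu$ denotes the multiplicity of the ideal $(g_1,\dots,g_n)$, then
\[
 v_s(f)\le\bigl(a+\mu(b-a)\bigr)\,v_t(f)\qquad\text{for all nonzero }f\in R.
\]
\end{thmC}

The systems of parameters come from a compactness argument, so $\mu$ is not effective. For birational charts we also have an explicit bound. It involves the volume $\vol(v)$ of a valuation (see~\S\ref{S14}) and the multiplicity $e(R)$.

\begin{thmD}
Assume that $R$ is universally catenary and $S\subset K$. Let $z_{r+1},\dots,z_n\in S$ lift a transcendence basis of $\kappa$ over $k$, and write $z_i=p_i/q_i$ with $p_i,q_i\in R$ for $1\le i\le n$. If $f\in R$ is nonzero and $\alpha$ is a vertex of $\Nw(f)$ active at $t\in\sigma^+$, then for $1\le j\le r$ we have
\[
 \alpha_j\le\vol(v_t)\,v_t(f)\prod_{i\ne j}v_t(p_i)
 \le e(R)\,\frac{v_t(f)}{v_t(\fm)}\prod_{i\ne j}\frac{v_t(p_i)}{v_t(\fm)}.
\]
\end{thmD}

\medskip
Combining Theorem~A' with Izumi's Theorem, we identify exactly the rings for which the estimate of~\cite{BFJ14} holds in its original form.

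\begin{corE}
Let $\sigma'\ne\{0\}$ be a closed convex cone contained in $\sigma^+\cup\{0\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ is analytically irreducible;
\item[(ii)] there is a constant $A$ such that, for every nonzero $f\in R$, the function $t\mapsto v_t(f)$ is Lipschitz on $\sigma'$ with constant at most $A\ord(f)$.
\end{itemize}
\end{corE}

Theorem~C yields two-sided estimates for volumes and for the \emph{linking number} $\beta(v/w):=\sup_{f\in\fm\setminus\{0\}}v(f)/w(f)$. For $s,t\in\sigma^+$ put
\[
 d(s,t):=\log\max\{\beta(v_s/v_t),\beta(v_t/v_s)\}.
\]

\begin{corF}
In the setting of Theorem~C, let $s,t\in\sigma^+$. Then
\[
 \frac1n\left|\log\frac{\vol(v_s)}{\vol(v_t)}\right|\le d(s,t)\le\frac{A\|s-t\|}{\min\{v_s(\fm),v_t(\fm)\}}.
\]
If $s$ and $t$ lie in the same cone $\tau$ and $\rho_i:=v_s(g_i)/v_t(g_i)$, then
\begin{gather*}
 \max_i\rho_i\le\beta(v_s/v_t)\le\mu\max_i\rho_i,\\
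 \max_i|\log\rho_i|\le d(s,t)\le(2\mu-1)\max_i|\log\rho_i|,\\
 1\le\vol(v_t)\prod_iv_t(g_i)\le\mu.
\end{gather*}
\end{corF}

Several natural strengthenings are false, even when $R$ is regular. The inequalities in Theorems~C and~D can be equalities. Unlike the constant in Izumi's Theorem, the Lipschitz constant has no bound in terms of log discrepancies. No finite set of functions need compute $d(s,t)$ up to a factor smaller than $2$, and the subdivision in Theorem~C cannot be avoided. Theorem~A' fails without the finite type hypothesis. Finally, the volume need not be differentiable, which answers a question in the introduction of~\cite{BFJ14} negatively. For $s$ and $t$ in different cones $\tau$, we do not determine $\beta(v_s/v_t)$ up to a bounded factor.

\bigskip
The proof of Theorem~B keeps from~\cite{BFJ14} the induction on faces and the use of intersection numbers on strata. Toroidal modifications are replaced by a direct study of the coefficient attached to a vertex of the Newton polyhedron. Its order of vanishing is bounded by a degree, much as in the proof that Okounkov bodies are bounded~\cite{LM09}.

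Theorems~C and~D are proved by counting lengths. For Theorem~C we construct systems of parameters with algebraically independent initial terms, extending a construction of~\cite[\S2]{RS14} to valuations whose semigroup is not archimedean. We then bound the degree of an algebraic relation in the manner of Perron's theorem~\cite{Plo05}. Theorem~D is a quantitative form of the principle of Kaveh and Khovanskii~\cite{KK12} that the growth of a semigroup controls the size of its convex body.

\bigskip
After some preliminaries in~\S\ref{S1}, we prove Theorem~B in~\S\ref{S2} and deduce Theorems~A and~A' and Corollary~E in~\S\ref{S3}. Theorem~C and Corollary~F occupy~\S\ref{S4}, and Theorem~D is proved in~\S\ref{S5}. The examples are in~\S\ref{S6}.

\section{Background}\label{S1}

We write $\N=\Z_{\ge0}$, denote the standard basis vectors by $\be_j$, and use $\le$ for the componentwise order on $\N^r$.

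\subsection{Monomial valuations}\label{S11}
Let $(S,\fn,\kappa)$ be a regular local ring with regular parameters $z_1,\dots,z_r$. The material here is standard, see~\cite[\S3]{JM12} and~\cite[\S2]{RS14}; we include proofs since $S$ need not contain a field. An \emph{expansion} of $f\in S$ is an expression
\[
 f=\sum_{\alpha\in\Lambda}u_\alpha z^\alpha
\]
with $\Lambda\subset\N^r$ finite and nonempty and each $u_\alpha$ a unit. The ideal $Q_\gamma:=(z_1^{\gamma_1+1},\dots,z_r^{\gamma_r+1})$ contains $\fn z^\gamma$ and every $z^\alpha$ with $\alpha\not\le\gamma$. It does not contain $z^\gamma$, since the $z_j$ form a regular sequence.

\begin{lem}\label{L11}
An element $f\in S$ has an expansion if and only if $f\ne0$. The minimal elements $\gamma$ of $\Lambda$, and the residues $f_\gamma\in\kappa^*$ of the corresponding units $u_\gamma$, depend only on $f$.
\end{lem}
\begin{proof}
Let $f\ne0$. Working degree by degree, we find a set $\Lambda_\infty\subset\N^r$ and units $u_\alpha$ such that $f\equiv\sum_{\alpha\in\Lambda_\infty,\,|\alpha|<N}u_\alpha z^\alpha$ modulo $\fn^N$ for all $N$. Let $\Lambda$ be the finite set of minimal elements of $\Lambda_\infty$ and $I=(z^\alpha)_{\alpha\in\Lambda}$. Then $f\in I$ by Krull's theorem. For large $N$ we get $f=\sum_{\alpha\in\Lambda}u'_\alpha z^\alpha+h$ with units $u'_\alpha$ and $h\in I\cap\fn^N$. By the Artin--Rees lemma $h\in\fn I$, so $h$ can be absorbed into the units.

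Reducing an expansion modulo $Q_\gamma$, with $\gamma$ minimal in $\Lambda$, shows that its sum is nonzero. Given two expansions of $f$ and a minimal element $\gamma$ of $\Lambda\cup\Lambda'$, the same reduction shows that $\gamma\in\Lambda\cap\Lambda'$ and that the two coefficients agree modulo $\fn$.
\end{proof}

We may thus define
\[
 \Nw(f):=\Conv(\Lambda)+\R^r_{\ge0}\quad\text{and}\quad v_t(f):=\min_{\alpha\in\Lambda}\langle t,\alpha\rangle\quad\text{for }t\in\sigma.
\]
If $\alpha$ is a vertex active at $t$, then for every $s\in\sigma$,
\begin{equation}\label{e11}
 v_s(f)\le\langle s,\alpha\rangle\le v_t(f)+|\alpha|\,\|s-t\|.
\end{equation}

A \emph{monomial order} is a total order $\prec$ on $\Z^r$, compatible with addition, such that $\be_j\succ0$ for all $j$. Set
\[
 \nu_\prec(f):=\gamma:=\min\nolimits_\prec\Lambda\quad\text{and}\quad\ini_\prec(f):=f_\gamma T^\gamma\in\kappa[T_1,\dots,T_r].
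\]
The ideal $I_{\succ\gamma}$ generated by the $z^\alpha$ with $\alpha\succ\gamma$ lies between $\fn z^\gamma$ and $Q_\gamma$. Hence $\ini_\prec(f)$ is characterized by the relation $f\in u_\gamma z^\gamma+I_{\succ\gamma}$. It follows that $\ini_\prec$ is multiplicative and that $\nu_\prec$ is a valuation, with value group $\Z^r$ and residue field $\kappa$.

Call $t\in\sigma$ \emph{generic} if its entries are linearly independent over $\Q$. Such a $t$ defines a monomial order, for which we write $\nu_t$ and $\ini_t$, and we have $v_t=\langle t,\nu_t\rangle$. So $v_t$ is a valuation for generic $t$, hence for all $t$ by continuity. The normal cone at a vertex of $\Nw(f)$ has dimension $r$, which gives the following fact:
\begin{equation}\label{e12}
 \text{if $\alpha$ is active at $t$, then $\nu_{t'}(f)=\alpha$ for some generic $t'$ arbitrarily close to $t$.}
\end{equation}

\subsection{Passing to a face}\label{S12}
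For $J\subset\{1,\dots,r\}$, let $\fp_J=(z_j)_{j\in J}$ and $S_J=S_{\fp_J}$. This ring is regular with parameters $(z_j)_{j\in J}$. We write $\Nw_J(f)\subset\R^J$ for the Newton polyhedron computed in $S_J$.

Suppose $J=J'\sqcup\{j\}$, and let $\ord_j$ be the valuation of the discrete valuation ring $S_J/\fp_{J'}S_J$. Grouping the terms of an expansion in $S_J$ gives
\[
 f=\sum_{\gamma\in\N^{J'}}c_\gamma z^\gamma,\qquad c_\gamma=\sum_{(\gamma,b)\in\Lambda}u_{(\gamma,b)}z_j^b.
\]
If the second sum is nonempty, then its class modulo $\fp_{J'}$ has order equal to the least $b$ that occurs; in particular it is nonzero. So this is an expansion in $S_{J'}$. Consequently $\Nw_{J'}(f)$ is the projection of $\Nw_J(f)$, and
\begin{equation}\label{e13}
 (\gamma,\ord_j(f_\gamma))\in\Nw_J(f)\quad\text{for every vertex $\gamma$ of $\Nw_{J'}(f)$.}
\end{equation}

\subsection{The Abhyankar property}\label{S13}
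Let $S$ be a chart over $R$. The initial terms of the nonzero elements of $R$ generate a $\Z^r$-graded $k$-subalgebra $\gr_\prec R$ of $\kappa[T_1,\dots,T_r]$. It is the graded algebra of the valuation $\nu_\prec$ on $R$.

\begin{lem}\label{L12}
Assume that $R$ is universally catenary. Then $\trdeg_k\gr_\prec R=n$ for every monomial order, and the $\fn$-adic order $v_{(1,\dots,1)}$ restricts to a divisorial valuation of $K$. The first assertion also holds when $R$ is a field.
\end{lem}
\begin{proof}
Let $L$ be the fraction field of $S$. The dimension formula~\cite[Theorem~15.6]{Mat} reads
\[
 r+\trdeg_k\kappa=n+\trdeg_KL.
\]
For a valuation $w$ with residue field $\kappa_w\supset k$, put $D(w)=\ratrk w+\trdeg_k\kappa_w$. If $w$ is $\nu_\prec$ or the $\fn$-adic order on $L$, then $D(w)=r+\trdeg_k\kappa$. Restriction to $K$ lowers $D$ by at most $\trdeg_KL$, see~\cite[VI, \S10.3]{Bou}. Hence $D(w|_K)\ge n$, and equality holds by Abhyankar's inequality~\cite{Abh56}. This proves the second assertion. The first follows because $\trdeg_k\gr_\prec R=D(\nu_\prec|_K)$, see~\cite[Corollary~2.4]{RS14}.
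\end{proof}

\subsection{Volumes}\label{S14}
For a real valuation $v$ centered at $\fm$, set $\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}$ and
\[
 \vol(v):=\limsup_{\lambda\to\infty}\frac{n!}{\lambda^n}\,\ell(R/\fa_\lambda(v)),
\]
where $\ell$ denotes length. Comparing ideals gives
\begin{equation}\label{e14}
 \vol(v)\le\frac{e(R)}{v(\fm)^n},\qquad\text{and}\qquad\vol(w)\le C^n\vol(v)\ \text{ if $v\le Cw$ on $R$.}
\end{equation}
When $t$ is generic we have
\begin{equation}\label{e15}
 \ell(R/\fa_\lambda(v_t))=\sum_{\langle t,\gamma\rangle<\lambda}\dim_k(\gr_tR)_\gamma.
\end{equation}

\begin{lem}\label{L13}
If $g_1,\dots,g_n$ is a system of parameters of multiplicity $\mu$, then
\[
 \vol(v)\prod_iv(g_i)\le\mu.
\]
\end{lem}
\begin{proof}
Fix $N\ge1$ and let $I=(g_1^N,\dots,g_n^N)$. Let $\fb\subset\fa_\lambda(v)$ be the ideal generated by the monomials in the $g_i^N$ of value at least $\lambda$. Adding the remaining monomials one at a time, in order of decreasing value, filters $R/\fb$ with cyclic quotients killed by $I$. Their number is asymptotic to $\lambda^n/(n!\,N^n\prod_iv(g_i))$. Hence $\vol(v)\prod_iv(g_i)\le\ell(R/I)/N^n$. The right-hand side tends to $\mu$ by Lech's limit formula~\cite[Theorem~14.12]{Mat}.
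\end{proof}

\section{Proof of Theorem B}\label{S2}

Put $S=\cO_{X,\xi}$ and let $f\in S$ be a local equation of $G$. The letter $C$ stands for constants that depend on neither $G$ nor $t$.

\subsection{Bounding the zeros of a vertex coefficient}

\begin{lem}\label{L21}
Suppose $J=J'\sqcup\{j\}$ and $V_{J'}\subset Z$. Then every vertex $\gamma$ of $\Nw_{J'}(f)$ satisfies
\[
 \ord_j(f_\gamma)\le C|\gamma|+\theta_G.
\]
\end{lem}
\begin{proof}
The closure $V:=V_{J'}$, with its reduced structure, is a projective variety. Let $\eta$ be its generic point, so that $\cO_{X,\eta}=S_{J'}$. The subvariety $V_J\subset V$ is a prime divisor with local ring $S_J/\fp_{J'}S_J$.

A local equation $g$ of $G$ at any point of $V$ has the form $g=uf$ with $u$ a unit of $\cO_{X,\eta}$. So $g$ has the same Newton polyhedron in $S_{J'}$ as $f$, and $g_\gamma=u(\eta)f_\gamma$. The rational functions $g_\gamma$ therefore define a Cartier divisor $G_\gamma$ on $V$ whose line bundle is $\cO_X(G)|_V$. The coefficient of $V_J$ in the associated Weil divisor $[G_\gamma]$ is $\ord_j(f_\gamma)$.

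We claim that there is an effective Weil divisor $D$ on $V$, independent of $G$ and $\gamma$, such that $[G_\gamma]+|\gamma|D$ is effective. Granting this and taking degrees with respect to $M$, we obtain
\[
 \ord_j(f_\gamma)\le\deg_M\bigl([G_\gamma]+|\gamma|D\bigr)\le\theta_G+|\gamma|\deg_MD,
\]
which proves the lemma.

To prove the claim, cover $V$ by finitely many affine open subsets $U=\Spec B$ of $X$, each containing $\eta$. Fix one, and let $P\subset B$ be the prime corresponding to $\eta$. Write $z_i=y_i/q$ in $B_P$ for $i\in J'$, with $y_i\in P$ and $q\in B\setminus P$. The $y_i$ generate $PB_P$, so there is $h\in B\setminus P$ with $hP\subset(y_i)_{i\in J'}$. Set $w_i=y_i/h=(q/h)z_i\in B_P$. For $x\in U\cap V$, every element of $PB_x$ is then a $B_x$-linear combination of the $w_i$ in $B_P$.

Let $g\in B_x$ be a local equation of $G$. For every $N$ we can write
\[
 g=\sum_{|\alpha|\le N}c_\alpha w^\alpha\quad\text{in }B_P,
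\]
where $c_\alpha\in B_x$, and where for $|\alpha|<N$ either $c_\alpha=0$ or $c_\alpha\notin PB_x$. Indeed, to pass from $N$ to $N+1$ one rewrites each $c_\alpha\in PB_x$ with $|\alpha|=N$ as a combination of the $w_i$.

Choose a generic $t\in\R^{J'}_{>0}$ with $\nu_t(g)=\gamma$, and then $N$ with $v_t(P^N)>v_t(g)$. The nonzero terms with $|\alpha|<N$ form an expansion of an element having the same initial term as $g$. Hence $g_\gamma$ is the residue of $c_\gamma(q/h)^{|\gamma|}$, and so $(h|_V)^{|\gamma|}g_\gamma\in\cO_{V,x}$. We may take for $D$ the sum, over the chosen open sets $U$, of the closures of the Weil divisors of the functions $h|_{U\cap V}$.
\end{proof}

\subsection{Bounding the vertices}
Since $\cI_\xi\ne0$, any set $J_0$ with $V_{J_0}\subset Z$ is nonempty.

\begin{prop}\label{P22}
Let $J_0\subset J$ with $V_{J_0}\subset Z$. For generic $t\in\R^J_{>0}$, the vertex $\alpha=\nu_t(f)$ of $\Nw_J(f)$ satisfies
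\[
 |\alpha|\le C\left(\frac{v_t(f)}{\min_{i\in J_0}t_i}+\theta_G\right).
\]
\end{prop}
\begin{proof}
We argue by induction on the cardinality of $J\setminus J_0$, bounding each coordinate of $\alpha$. For $i\in J_0$ we simply have $\alpha_i\le v_t(f)/t_i$.

Let $j\in J\setminus J_0$ and $J'=J\setminus\{j\}$, so that $V_{J'}\subset V_{J_0}\subset Z$. Denote by $t'$ and $\alpha'$ the projections of $t$ and $\alpha$ to $\R^{J'}$. Put $\gamma=\nu_{t'}(f)$ and $b=\ord_j(f_\gamma)$. By~\S\ref{S12} we have $\alpha'\in\Nw_{J'}(f)$ and $(\gamma,b)\in\Nw_J(f)$. Therefore
\[
 \langle t',\gamma\rangle+t_j\alpha_j\le\langle t',\alpha'\rangle+t_j\alpha_j=v_t(f)\le\langle t',\gamma\rangle+t_jb.
\]
This shows that $\alpha_j\le b$ and that $v_{t'}(f)\le v_t(f)$. Lemma~\ref{L21} gives $b\le C|\gamma|+\theta_G$, and the induction hypothesis for $J'$ bounds $|\gamma|$ as required.
\end{proof}

\subsection{End of the proof}
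If $V_J\not\subset Z$, then some element of $\cI_\xi$ lies outside $\fp_J$. An expansion of this element contains a monomial in the $z_j$ with $j\notin J$ alone. So there is a constant $c>0$ such that
\begin{equation}\label{e21}
 v_t(\cI)\le c\max_{j\notin J}t_j\quad\text{for all $t\in\sigma$ and all $J$ with $V_J\not\subset Z$.}
\end{equation}
Given a generic $t\in\sigma$, let $J_0=\{j\mid c\,t_j\ge v_t(\cI)\}$. The inequality in~\eqref{e21} cannot hold for $J=J_0$, so $V_{J_0}\subset Z$. Proposition~\ref{P22}, applied with $J=\{1,\dots,r\}$, now gives the estimate of Theorem~B for $\alpha=\nu_t(f)$. The general case follows from~\eqref{e12} and the continuity of $t\mapsto v_t(G)$ and $t\mapsto v_t(\cI)$. \qed

\section{Consequences of Theorem B}\label{S3}

\subsection{Proof of Theorems A and A'}\label{S31}
Write $S$ as a localization of a finitely generated $R$-subalgebra $B\subset S$, and let $X$ be the closure of $\Spec B$ in a projective space over $R$. Then $X$ is integral and $S=\cO_{X,\xi}$ for a point $\xi$ of the closed fiber. The zero locus of $\cI:=\fm\cO_X$ is projective over $k$. A nonzero $f\in R$ defines an effective Cartier divisor $G$ on $X$ with trivial line bundle, so $\theta_G=0$. Theorem~B thus gives Theorem~A', and Theorem~A follows from~\eqref{e11}. \qed

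\smallskip
Together with~\eqref{e14}, Theorem~A shows that $t\mapsto\vol(v_t)$ is continuous on $\sigma^+$. We shall use this below.

\subsection{Dual complexes}\label{S32}
Suppose, as in~\cite[Theorem~B]{BFJ14}, that $X$ is a smooth variety and that $\cI$ defines a divisor with connected projective SNC support. Let $\Delta$ be the dual complex, normalized by $v(\cI)=1$, and set $\chi(v)=v(G)$. Apply Theorem~B and~\eqref{e11} at the generic point of each stratum. On the corresponding face of $\Delta$, the function $\chi$ has Lipschitz constant at most $C(\max\chi+\theta_G)$, and $\max\chi\le C(\min\chi+\theta_G)$, the extrema being taken over the face. As $\Delta$ is connected and has finitely many faces, the Lipschitz constant is at most $C(\min_\Delta\chi+\theta_G)$. This is the estimate of~\cite{BFJ14}.

\subsection{Proof of Corollary E}
Assume~(i). Then $R$ is universally catenary~\cite[Theorem~31.6]{Mat}. By Lemma~\ref{L12} and Izumi's Theorem,
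\[
 v_t(f)\le\|t\|\,v_{(1,\dots,1)}(f)\le C\|t\|\ord(f).
\]
So Theorem~A' gives
\[
 |\alpha|\le AC\,\frac{\|t\|}{v_t(\fm)}\,\ord(f)
\]
for every vertex $\alpha$ active at any $t\in\sigma^+$. The ratio $\|t\|/v_t(\fm)$ is bounded on $\sigma'\setminus\{0\}$, so~(ii) follows from~\eqref{e11} and continuity.

Conversely, assume~(ii) and pick $t\in\sigma'\setminus\{0\}$. Comparing $t$ with the origin, we get
\[
 v_t(\fm)\ord(f)\le v_t(f)\le A\|t\|\ord(f).
\]
Thus $v_t$ defines the $\fm$-adic topology on $R$. The completion of $R$ then embeds in the completion of the valued field $(K,v_t)$, and is a domain. \qed

\section{Proof of Theorem C}\label{S4}

In this section $R$ is universally catenary.

\subsection{Adapted systems of parameters}
We say that a system of parameters of $R$ is \emph{adapted} to a monomial order if its initial terms are algebraically independent over $k$.

\begin{prop}\label{P41}
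Every monomial order $\prec$ admits an adapted system of parameters.
\end{prop}
\begin{proof}
Renumber the $z_j$ so that $\be_1\succ\dots\succ\be_r$. Let $j_1<\dots<j_{l-1}$ be the indices $j<r$ such that $\be_j\succ N\be_{j+1}$ for all $N$, and put $j_0=0$, $j_l=r$. Set
\[
 \fp_i=(z_1,\dots,z_{j_i}),\qquad P_i=\fp_i\cap R,\qquad d_i=\dim R/P_i.
\]
Thus $0=P_0\subset\dots\subset P_l=\fm$.

Any monomial involving one of $z_1,\dots,z_{j_i}$ is larger, for $\prec$, than any monomial involving none of them. Hence an element $f\in R\setminus P_i$ has the same initial term as its image in $S/\fp_i$. Let $B_i$ be the $k$-algebra generated by these initial terms. Since $S/\fp_i$ is a chart over $R/P_i$, Lemma~\ref{L12} gives $\trdeg_kB_i=d_i$.

We have $k=B_l\subset\dots\subset B_0$, and $B_{i-1}$ is generated over $B_i$ by the initial terms of the elements of $P_i\setminus P_{i-1}$. Extracting a transcendence basis at each step, we find $f_1,\dots,f_n$ with algebraically independent initial terms such that
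\[
 f_m\in P_i\setminus P_{i-1}\quad\text{when}\quad n-d_{i-1}<m\le n-d_i.
\]
For such $m$ and $i$, the vector $\nu_\prec(f_m)$ involves only the $\be_j$ with $j>j_{i-1}$, and each of these is smaller than some multiple of $\be_{j_i}$. So for $N$ large, every nonzero element of $P_i^N$ has larger value than $f_m$. All elements of $f_m+P_i^N$ then have the same initial term.

We choose $g_m\in f_m+P_i^N$ inductively so that $\dim R/(g_1,\dots,g_m)\le n-m$. Given $g_1,\dots,g_{m-1}$, only finitely many primes $Q$ contain them and satisfy $\dim R/Q=n-m+1$. None of these contains $P_i^N$, because $d_i\le n-m$. By the coset form of prime avoidance~\cite[Theorem~124]{Kap}, some element $g_m$ of $f_m+P_i^N$ avoids them all. The resulting $g_1,\dots,g_n$ form an adapted system of parameters.
\end{proof}

\subsection{The subdivision}\label{S42}
Identifying an order with its set of positive elements, we view the monomial orders as a closed subset of the compact space $\{0,1\}^{\Z^r}$, as in~\cite{Sik04}. The initial term of a fixed function depends on finitely many comparisons, so it is locally constant on this space. By Proposition~\ref{P41} and compactness, there is a finite list of systems of parameters such that every monomial order has an adapted one in the list.

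Subdivide $\sigma$ by the common refinement of the normal fans of the polyhedra $\Nw(g)$, with $g$ running through the members of these systems. Let $\tau$ be a maximal cone. Each $t\mapsto v_t(g)$ is linear on $\tau$, and $\ini_t(g)$ is the same for all generic $t\in\tau$. So one system $g_1,\dots,g_n$ from the list is adapted to every generic $t\in\tau$. We fix it, and write $\gamma_i=\nu_t(g_i)$. Then $v_s(g_i)=\langle s,\gamma_i\rangle$ for all $s\in\tau$.

\subsection{Bounding the degree of a relation}
Let $t\in\tau$ be generic, let $f\in\fm$ be nonzero, and put $\alpha=\nu_t(f)$. Consider the homomorphism
\[
 k[U_0,\dots,U_n]\to\gr_tR,\qquad U_0\mapsto\ini_t(f),\quad U_i\mapsto\ini_t(g_i).
\]
It is $\Z^r$-graded if we set $\deg U_0=\alpha$ and $\deg U_i=\gamma_i$. Its image has transcendence degree $n$ by Lemma~\ref{L12}. The kernel is therefore a graded prime of height one, generated by an irreducible homogeneous polynomial $\Phi$. Let $\delta\in\N^r$ be the degree of $\Phi$ and $D=\langle t,\delta\rangle>0$.

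\begin{lem}\label{L42}
We have $D\le\vol(v_t)\,v_t(f)\prod_iv_t(g_i)\le\mu\,v_t(f)$.
\end{lem}
\begin{proof}
Let $N(\lambda)$ be the number of monomials in $U_0,\dots,U_n$ whose degree $\gamma$ satisfies $\langle t,\gamma\rangle<\lambda$. Since $k[U]/(\Phi)$ embeds in $\gr_tR$, formula~\eqref{e15} gives
\[
 N(\lambda)-N(\lambda-D)\le\ell(R/\fa_\lambda(v_t)).
\]
Summing over $\lambda=D,2D,\dots,mD$, we get, as $m\to\infty$,
\[
 N(mD)\le\bigl(\vol(v_t)+o(1)\bigr)\frac{D^nm^{n+1}}{(n+1)!}.
\]
On the other hand,
\[
 N(mD)\sim\frac{(mD)^{n+1}}{(n+1)!\,v_t(f)\prod_iv_t(g_i)}.
\]
This proves the first inequality. The second is Lemma~\ref{L13}.
\end{proof}

\subsection{End of the proof}
Let $s,t\in\tau$ and $a,b$ be as in Theorem~C. Units have value zero, so we may assume $f\in\fm$.

Suppose first that $t$ is generic. The polynomial $\Phi$ involves $U_0$, since the $\ini_t(g_i)$ are algebraically independent. It is not divisible by $U_0$, since it is irreducible and $\ini_t(f)\ne0$. Taking one monomial of $\Phi$ that involves $U_0$ and one that does not, we obtain
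\[
 \delta=p\alpha+\sum_ic_i\gamma_i=\sum_ic'_i\gamma_i
\]
with $p\ge1$ and $c_i,c_i'\in\N$. Pair this with $s$ and use $a\langle t,\gamma_i\rangle\le\langle s,\gamma_i\rangle\le b\langle t,\gamma_i\rangle$. The result is
\[
 p\langle s,\alpha\rangle+a\bigl(D-p\,v_t(f)\bigr)\le\langle s,\delta\rangle\le bD.
\]
By Lemma~\ref{L42} we conclude that
\[
 v_s(f)\le\langle s,\alpha\rangle\le a\,v_t(f)+(b-a)\frac Dp\le\bigl(a+\mu(b-a)\bigr)v_t(f).
\]

For arbitrary $t\in\tau$, there are arbitrarily small $u\in\tau$ such that $t+u$ is generic. By linearity on $\tau$, the pair $(s+au,t+u)$ satisfies the hypothesis with the same $a$ and $b$. Letting $u\to0$ finishes the proof. \qed

\begin{rmk}\label{R41}
Let $R$ be any Noetherian local domain, and let $S'$ be the localization of $S\otimes_R\widehat R$ at the maximal ideal generated by $\fn$. Then $S'$ is Noetherian and flat over $S$, so it is regular with the same parameters, and expansions in $S$ remain expansions in $S'$. The image $R'$ of $\widehat R$ in $S'$ is a complete local domain containing $R$, and $S'$ is a chart over it. Hence Theorem~C holds for $R$, with systems of parameters taken in $R'$.
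\end{rmk}

\subsection{Proof of Corollary F}
For generic $t\in\tau$, the monomials in the $g_i$ have linearly independent initial terms, so $\vol(v_t)\prod_iv_t(g_i)\ge1$ by~\eqref{e15}. This extends to $\tau\cap\sigma^+$ by continuity, and the upper bound is Lemma~\ref{L13}. In particular volumes are positive on $\sigma^+$. The first line of the corollary now follows from~\eqref{e14} and Theorem~A.

The lower bounds for $\beta$ and $d$ are obtained by testing on the $g_i$. The upper bound for $\beta$ is Theorem~C with $a=0$. For $d$, take $b=\exp\max_i|\log\rho_i|$ and $a=b^{-1}$. Bernoulli's inequality gives $a+\mu(b-a)\le a(b/a)^\mu=b^{2\mu-1}$, and we apply Theorem~C to $(s,t)$ and to $(t,s)$. \qed

\section{Proof of Theorem D}\label{S5}

The dimension formula gives $\trdeg_k\kappa=n-r$, so the statement makes sense. Its second inequality follows from~\eqref{e14}. For the first, by~\eqref{e12} and the continuity of the volume, we may assume that $t$ is generic and $\alpha=\nu_t(f)$. We may also assume $f\in\fm$. We regard $t$ as a vector in $\R^n$ by appending zeros.

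The residues of $z_{r+1},\dots,z_n$ generate a purely transcendental subfield of $\kappa$, over which $\kappa$ is algebraic. Extend the lexicographic monomial valuation of this subfield to a valuation $\omega\colon\kappa^*\to\Q^{n-r}$, trivial on $k$. For nonzero $h\in S$ set
\[
 w(h):=\bigl(\gamma,\omega(h_\gamma)\bigr)\in\Q^n,\qquad\text{where }\gamma=\nu_t(h).
\]
Then $w(hh')=w(h)+w(h')$, $\langle t,w(h)\rangle=v_t(h)$, and $w(z_i)=\be_i$ for $1\le i\le n$. Elements of $R$ with distinct values of $w$ have $k$-linearly independent initial terms.

Let $H\subset w(R\setminus\{0\})$ be the monoid generated by $w(f)$ and all the $w(p_i)$ and $w(q_i)$, and let $\mathcal C\subset\R^n$ be the convex cone it spans. Since $w$ vanishes on the units of $R$, the linear form $t$ is positive on each nonzero generator. In particular $v_t(p_i)>0$: otherwise $v_t(q_i)=0$ too, and $\be_i=w(p_i)-w(q_i)$ would vanish. It also follows that
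\[
 \Gamma:=\{x\in\mathcal C\mid\langle t,x\rangle\le1\}
\]
is a compact polytope. Write $|\Gamma|$ for its Lebesgue measure.

The group generated by $H$ contains $\Z^n$. Every point of $\mathcal C\cap\Z^n$ is the sum of an element of $H$ and an element of a fixed finite subset of this group. Hence $H$ contains a translate of $\mathcal C\cap\Z^n$. Counting lattice points and using~\eqref{e15}, we get
\begin{equation}\label{e51}
 n!\,|\Gamma|\le\vol(v_t).
\end{equation}

Since $v_t(q_i)\le v_t(p_i)$, the polytope $\Gamma$ contains the $n$ segments
\[
 \left[0,\frac{w(f)}{v_t(f)}\right]\qquad\text{and}\qquad\left[\frac{w(q_i)}{v_t(p_i)},\frac{w(p_i)}{v_t(p_i)}\right],\quad i\ne j.
\]
Their direction vectors are $w(f)/v_t(f)$ and $\be_i/v_t(p_i)$. The mixed volume of $n$ segments is $1/n!$ times the absolute value of the determinant of their direction vectors, and mixed volumes are monotone under inclusion~\cite[Chapter~5]{Sch}. Therefore
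\[
 \frac{\alpha_j}{v_t(f)\prod_{i\ne j}v_t(p_i)}\le n!\,|\Gamma|,
\]
and we conclude by~\eqref{e51}. \qed

\section{Examples}\label{S6}

In this section $k=\C$, and a subscript $0$ denotes localization at the origin.

\subsection{The explicit constant and log discrepancies}\label{S61}
Fix $m\ge2$. Let $R=k[x_1,x_2,x_3]_0$ and $S=k[z_1,z_2,z_3]_0$, with
\[
 x_1=z_1,\qquad x_2=z_1z_2,\qquad x_3=z_1(z_3+z_2^m).
\]
We can take $p_1=x_1$, $p_2=x_2$ and $p_3=x_1^{m-1}x_3-x_2^m=z_1^mz_3$. At $t=(1,0,0)$ we have $v_t=\ord$, and the vertex $(1,m,0)$ of $\Nw(x_3)$ is active. For $j=2$, all three quantities in Theorem~D equal $m$.

Consider the triangle $\{t\in\sigma\mid t_1=1,\ t_2+t_3\le1\}$. It is the face of a dual complex, obtained by blowing up the origin, the curve $\{z_1=z_3=0\}$ and the strict transform of $\{z_1=z_2=0\}$, and then resolving away from the resulting triple point. On this triangle, $v_t(\fm)=1$ and the log discrepancy of $v_t$ is $3+t_2+t_3$. These data and the integral affine structure do not depend on $m$. Yet $\ord(x_3)=1$, and
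\[
 v_t(x_3)=1+\min\{mt_2,t_3\}
\]
has Lipschitz constant at least $m$.

\subsection{The volume is not differentiable}
Take $m=2$ in~\S\ref{S61} and let $t$ be generic. If $t_3<2t_2$, then $x_1,x_2,x_3$ is an adapted system of multiplicity $1$. If $t_3>2t_2$, then $x_1,x_3,p_3$ is a system of multiplicity $2$, with values $(1,0,0)$, $(1,2,0)$, $(2,0,1)$ under $\nu_t$. The vector $\nu_t(x_2)=(1,1,0)$ is not in the lattice they span, so the monomials in $x_1,x_3,p_3$ and their products with $x_2$ have distinct values. By~\eqref{e15}, Lemma~\ref{L13} and continuity,
\[
 \vol(v_t)=
 \begin{cases}
 \dfrac{1}{t_1(t_1+t_2)(t_1+t_3)}&\text{if }t_3\le2t_2,\\[3mm]
 \dfrac{2}{t_1(t_1+2t_2)(2t_1+t_3)}&\text{if }t_3\ge2t_2.
 \end{cases}
\]
The derivative in $t_3$ jumps along the wall $t_3=2t_2$, which crosses the interior of the triangle. Similar wall-crossing occurs for the global invariants computed in~\cite[\S6]{LXZ22}.

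\subsection{Equality in Theorem C}
Let $R=S=k[x,y]_0$, $\tau=\{t\in\sigma\mid t_1\le t_2\}$ and $\mu\ge2$. The system $g_1=x$, $g_2=x^{\mu-1}y+y^\mu$ has multiplicity $\mu$ and is adapted to every generic $t\in\tau$. For $t=(1,1)$ and $s=(a,a+\mu(b-a))$, the ratios $v_s(g_i)/v_t(g_i)$ are $a$ and $b$. Equality holds for $f=y$.

\subsection{No finite set is asymptotically exact}
Let $R=k[x_1,\dots,x_4]_0$ and $S=k[z_1,\dots,z_4]_0$, with the birational substitution
\[
 x_1=z_1+z_2,\qquad x_2=z_1z_2+z_4,\qquad x_3=z_3,\qquad x_4=z_2z_3.
\]
For generic $t$ write $\partial(f)=\nu_t(f)_2/v_t(f)$; this is the derivative of $\log v_t(f)$ in $t_2$. Fix a finite set $F\subset\fm\setminus\{0\}$ and $\e>0$, and take $1<t_1<t_2<1+\e$.

If $g\in F$ is not in $(x_3,x_4)$, then modulo $(z_3,z_4)$ it is a nonzero symmetric function of $z_1,z_2$. For $t_3$ and $t_4$ large we get $\nu_t(g)=(i,j,0,0)$ with $j\le i$, so $\partial(g)\le1/2$. If $g\in(x_3,x_4)$, then $v_t(g)\ge t_3$, so again $\partial(g)\le1/2$ for $t_3$ large. Fix such a $t_3$.

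Write $z_2^N=A_N+B_Nz_2$, with $A_N$ and $B_N$ polynomials in $z_1+z_2$ and $z_1z_2$. Then
\[
 f:=A_N(x_1,x_2)x_3+B_N(x_1,x_2)x_4\in z_2^Nz_3+z_4S.
\]
Taking $N$ large and then $t_4$ large, we get $\partial(f)=N/(t_3+Nt_2)>1/(1+\e)$. So whatever $F$ is, an inequality
\[
 d(s,t)\le C\max_{g\in F}\left|\log\frac{v_s(g)}{v_t(g)}\right|,
\]
even if required only for $s$ near $t$, forces $C\ge2$.

\subsection{The subdivision is needed}
Let $R=k[x,y]_0$, let $S$ be the local ring of $R[\sqrt{1+x}]$ at the point where $\sqrt{1+x}=1$, and let $z_1,z_2=y\pm x\sqrt{1+x}$. Take $s=(1,\e)$ and $t=(\e,1)$.

The product $z_1z_2=y^2-x^2(1+x)$ is prime in $R$. So a nonzero $g\in\fm$ is a power of $z_1z_2$ times an element divisible in $S$ by neither $z_1$ nor $z_2$. It follows that $|\log(v_s(g)/v_t(g))|$ stays bounded as $\e\to0$. However $R$ is dense in $S$, and approximating $z_1$ shows that $\beta(v_s/v_t)\ge1/\e$. Thus no finite subset of $R$ controls linking numbers for all pairs in $\sigma^+$.

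\subsection{The finite type hypothesis is needed}
Embed $R=k[x_1,x_2,x_3]_0$ in $S=k[[z_1,z_2,z_3]]$ by
\[
 x_1=z_1,\qquad x_2=z_1z_2,\qquad x_3=z_1(z_3+e^{z_2}-1).
\]
By linear algebra, there is a nonzero form $f$ of degree $m$ such that $f(1,z_2,e^{z_2}-1)$ vanishes to order $N\ge m(m+3)/2$. This order is finite because the exponential is transcendental. Then $(m,N,0)$ is a vertex of $\Nw(f)$, active at $t=(1,0,0)$, whereas $v_t(f)/v_t(\fm)=m$. So the conclusion of Theorem~A' fails.

\begin{thebibliography}{HMQWZ}

\bibitem[Abh56]{Abh56}
S.~Abhyankar.
\emph{On the valuations centered in a local domain}.
Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[AI22]{AI22}
O.~Amini and H.~Iriarte.
\emph{Geometry of higher rank valuations}.
arXiv:2208.06237.

\bibitem[BFJ14]{BFJ14}
S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{A refinement of Izumi's Theorem}.
In: Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81. arXiv:1209.4104.

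\bibitem[BFJ16]{BFJ16}
S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{Singular semipositive metrics in non-Archimedean geometry}.
J. Algebraic Geom. \textbf{25} (2016), 77--139.

\bibitem[Bou]{Bou}
N.~Bourbaki.
\emph{Commutative algebra, Chapters 1--7}.
Springer, 1989.

\bibitem[ELS03]{ELS03}
L.~Ein, R.~Lazarsfeld and K.~E.~Smith.
\emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}.
Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[HMQWZ]{HMQWZ}
J.~Han, M.~Miao, L.~Qi, L.~Wang and T.~Zhang.
\emph{Stable degenerations of log Fano fibration germs}.
arXiv:2603.09269.

\bibitem[Izu85]{Izu85}
S.~Izumi.
\emph{A measure of integrity for local analytic algebras}.
Publ. RIMS Kyoto Univ. \textbf{21} (1985), 719--735.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}.
\emph{Valuations and asymptotic invariants for sequences of ideals}.
Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

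\bibitem[Kap]{Kap}
I.~Kaplansky.
\emph{Commutative rings}.
University of Chicago Press, 1974.

\bibitem[KK12]{KK12}
K.~Kaveh and A.~G.~Khovanskii.
\emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}.
Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}.
\emph{Convex bodies associated to linear series}.
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Li18]{Li18}
C.~Li.
\emph{Minimizing normalized volumes of valuations}.
Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu and Z.~Zhuang.
\emph{Finite generation for valuations computing stability thresholds and applications to K-stability}.
Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[Mat]{Mat}
H.~Matsumura.
\emph{Commutative ring theory}.
Cambridge University Press, 1986.

\bibitem[Pen25]{Pen25}
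J.~Peng.
\emph{Asymptotics of stability thresholds}.
arXiv:2509.16458.

\bibitem[P\l o05]{Plo05}
A.~P\l oski.
\emph{Algebraic dependence of polynomials after O.~Perron and some applications}.
In: Computational commutative and non-commutative algebraic geometry, IOS Press, 2005, 167--173.

\bibitem[Ree89]{Ree89}
D.~Rees.
\emph{Izumi's theorem}.
In: Commutative algebra (Berkeley, 1987), Springer, 1989, 407--416.

\bibitem[RS14]{RS14}
G.~Rond and M.~Spivakovsky.
\emph{The analogue of Izumi's Theorem for Abhyankar valuations}.
J. Lond. Math. Soc. \textbf{90} (2014), 725--740. Numbering as in arXiv:1404.4885.

\bibitem[Sch]{Sch}
R.~Schneider.
\emph{Convex bodies: the Brunn--Minkowski theory}.
Second edition, Cambridge University Press, 2014.

\bibitem[Sik04]{Sik04}
A.~S.~Sikora.
\emph{Topology on the spaces of orderings of groups}.
Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\end{thebibliography}

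\end{document}
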